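\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{cite}
\usepackage{amssymb,amsmath}
\usepackage[english]{babel}
\usepackage{dsfont}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\setlist[enumerate]{leftmargin=*, label=(\roman*)}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\F{\mathcal{F}}
\def\N{\mathbb{N}}
\def\n{\mathcal{N}}
\def\P{\mathbb{P}}
\def\Q{\mathbb{Q}}
\def\R{\mathbb{R}}
\def\W{\mathbb{W}}
\def\V{\mathcal{V}}
\def\Prob{\mathcal{P}}
\renewcommand{\d}{{\rm d}}
\def\epsilon{\varepsilon}
\def\phi{\varphi}
\def\one{\mathds{1}}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}

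\begin{document}

\title[A Widder theorem for viscous Hamilton-Jacobi equations]
{A Widder theorem for \\ viscous Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We classify the solutions of the viscous Hamilton-Jacobi equation for every uniformly convex
Hamiltonian with Lipschitz gradient. Nothing is assumed at the initial time or at spatial infinity.
After normalization at one point, the solutions correspond homeomorphically to the probability
measures on $\R^d$. For the Hamiltonian $|p|^2/2$, this is Widder's theorem on positive
temperatures. In general, the equation is not linearized by an exponential, and the measure is
obtained as the exit law of the optimally controlled diffusion. The absolutely continuous measures
correspond to the admissible initial functions. The same theorem solves Schr\"odinger's problem for
these Hamiltonians and arbitrary marginals, even if the cost is infinite, and it classifies the
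ancient solutions. In particular, we determine all bounded entire solutions of one-dimensional
viscous conservation laws whose flux is smooth and has a positive second derivative.
\end{abstract}

\maketitle

\section{Introduction}

This article describes the set of all solutions of the viscous Hamilton-Jacobi equation
\begin{equation} \label{eq:HJ}
 \partial_t u(t,x)=\tfrac{1}{2}\Delta u(t,x)+H(\nabla u(t,x)), \quad (t,x)\in (0,T)\times\R^d,
\end{equation}
where $H\colon\R^d\to\R$ is uniformly convex and has a Lipschitz continuous gradient. By a solution,
we mean any function of class $C^{1,2}$ which satisfies the equation pointwise. No condition is
imposed as $t\downarrow 0$ or $|x|\to\infty$. Blessing and Kupper~\cite{BK} showed that convex
Hamiltonians of quadratic growth give rise to strongly continuous convex semigroups on an exponential
Orlicz heart. Their choice of the state space is modelled on the case $H(p)=|p|^2/2$, in which $e^u$
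solves the heat equation. In this model case, the largest possible state space is known. By Widder's
theorem~\cite{Widder44,Aronson}, the solutions with $u(T,0):=\lim_{t\uparrow T}u(t,0)=0$ are
precisely the functions
\begin{equation} \label{eq:widder}
 u(t,x)=\log\int_{\R^d}\frac{g_t(x-y)}{g_T(y)}\,\mu(\d y),
 \quad\mbox{where}\quad g_t(x):=(2\pi t)^{-\frac d2}e^{-\frac{|x|^2}{2t}},
\end{equation}
and $\mu$ is an arbitrary probability measure, which is determined by $u$. Already for
$H(p)=p_1^2+2p_2^2$, exponential substitutions only lead to differential inequalities with two
different exponents. There is no superposition principle, and it is not clear what a measure as
initial value should mean.

We show that the classification nevertheless holds for all Hamiltonians in the above class. To a
solution $u$ with $u(T,0)<\infty$, we attach the diffusion
\begin{equation} \label{eq:introX}
 \d X_t=\nabla H\big(\nabla u(T-t,X_t)\big)\,\d t+\d W_t, \quad X_0=0,
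\end{equation}
which we call its characteristic. It converges as $t\uparrow T$, and we denote the law of the limit
by~$\mu_u$. In the model case, this is the measure in formula~\eqref{eq:widder}. The main result
states that
\[ \{u\colon u\mbox{ solves \eqref{eq:HJ} and }u(T,0)=0\}\to\Prob(\R^d),\quad u\mapsto\mu_u \]
is a homeomorphism onto the set of \emph{all} probability measures, see Theorem~\ref{thm:widder}.
Since $T$ can be decreased and constants can be added, this covers every solution. Moreover, every
solution has an initial trace $f\colon\R^d\to[-\infty,\infty)$. If $f$ is not almost everywhere
$-\infty$, then exactly one solution with this trace has an absolutely continuous measure, and it is
the smallest one, see Theorem~\ref{thm:trace}. The semigroup of~\cite{BK} selects this solution.

The classification follows from a more general statement, Theorem~\ref{thm:main}, which has two
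further consequences. On the one hand, the law of $X_0$ can be prescribed as well. Any two
probability measures are the laws of $X_0$ and $X_T$ for a classical solution, which is unique up to
a constant. This solves Schr\"odinger's problem with the convex conjugate of $H$ as running cost.
Densities, moments and finiteness of the cost are not required. On the other hand, the time horizon
may be infinite. The normalized solutions on $(-\infty,0)\times\R^d$ are then parametrized by the law
of $\lim_{t\to\infty}X_t/t$, see Theorem~\ref{thm:ancient}. For entire solutions with bounded
gradient, it is enough that $H$ is of class $C^2$ with a positive definite Hessian, see
Corollary~\ref{cor:entire}.

The main difficulty is uniqueness. The usual convexity argument, see~\cite{LL}, integrates the
difference of two solutions against the common exit law. If this law is singular, then both solutions
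tend to $+\infty$ along their characteristics, and the cost is infinite. We proceed in two steps.
First, we evaluate the deficit in a Harnack inequality along a characteristic. This non-negative
process shows that, on average over the dyadic scales, the characteristic stays within bounded
relative entropy of a Brownian motion with constant drift. Second, we couple the characteristics of
two solutions such that they have the same exit point. By the first step, their transition
probabilities overlap at infinitely many scales. Hence, the difference of the two solutions has the
same limit along both paths, and two exponential supermartingales force it to be constant. The
estimates of the first step also provide the compactness which is needed for existence.

We now relate these results to earlier work. Positive ancient solutions of the heat equation are
classified in~\cite{Widder63,LZ}. Nonlinear Widder theorems are known for equations in divergence
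form such as the porous medium equation, where the measure is the weak limit of the solution,
see~\cite{AC,DK}. For power Hamiltonians, unbounded data and initial traces of non-negative solutions
are studied in~\cite{BSW,BVD}. For convex Hamiltonians of quadratic growth, well-posedness under
growth or exponential integrability conditions is established in~\cite{DL,BH06,BH08,DHR,BK}. In the
latter works the data are functions, and our comparison along an optimal control in
Lemma~\ref{lem:comp} is close to the arguments in~\cite{DHR}. For $H(p)=|p|^2/2$, Schr\"odinger's
problem was solved by Fortet, Beurling and Jamison~\cite{Fortet,Beurling,Jamison}, and the
characteristics are Doob's $h$-processes~\cite{Doob}. For general convex costs, the closest results
are those of Mikami and Thieullen~\cite{MT} and Porretta~\cite{Porretta}. The former prove a duality
formula and, if the cost is finite, obtain the optimal drift as a limit along a maximizing sequence
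of solutions, see also~\cite{TT}. The latter constructs weak solutions of the planning problem for
mean field games with regular positive marginals. The passage to arbitrary marginals is analogous to
McCann's version~\cite{McCann} of Brenier's theorem. Liouville theorems for ancient solutions with
power Hamiltonians can be found in~\cite{SZ,CS}. For Burgers' equation, the bounded entire solutions
are parametrized by probability measures through the Cole-Hopf transformation, see Gallay and
Scheel~\cite{GS}. We are not aware of an earlier parametrization of all solutions of
equation~\eqref{eq:HJ} in the present class beyond the Cole-Hopf case. Our assumption on $H$ is
stronger than the one in~\cite{BK}. Some strict convexity is necessary, since for $H=0$ all
characteristics are Brownian motions. The Hamiltonians $|p|^q$ with $q\neq 2$ are not treated
here.\\

Section~\ref{sec:pre} contains a priori estimates which hold for all classical solutions. In
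Section~\ref{sec:char}, we prove existence, uniqueness and stability of characteristics with
prescribed marginals. The consequences for equation~\eqref{eq:HJ} are derived in
Section~\ref{sec:VHJ}.

\section{Preliminaries on classical solutions}
\label{sec:pre}

Let $\Prob:=\Prob(\R^d)$ be the set of Borel probability measures on $\R^d$ with the topology of weak
convergence. We write $\Ent(\cdot|\cdot)$ for the relative entropy, $\n(y,h\one)$ for the normal
distribution with mean $y$ and covariance $h\one$, and $W$ for a $d$-dimensional Brownian motion on a
filtered probability space $(\Omega,\F,(\F_t),\P)$. Except for Corollary~\ref{cor:entire}, the
following assumption is always in force.

\begin{assumption} \label{ass:H}
 The function $H\in C^1(\R^d)$ satisfies $H(0)=0$ and $\nabla H(0)=0$. There exist $0<\kappa\leq K$
 such that $H-\frac\kappa2|\cdot|^2$ is convex and $\nabla H$ is $K$-Lipschitz.
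\end{assumption}

The conditions at the origin are a normalization, which is achieved by passing from $u$ to
$u(t,x-t\nabla H(0))-tH(0)$. The letter $C$ stands for constants depending only on $d$, $\kappa$
and~$K$. Let $L$ be the convex conjugate of $H$. Then, $\nabla L=(\nabla H)^{-1}$ is
$\kappa^{-1}$-Lipschitz and $0\leq L(a)\leq|a|^2/(2\kappa)$. The function
$D(q,p):=H(q)-H(p)-\langle\nabla H(p),q-p\rangle$ satisfies
\begin{equation} \label{eq:D}
 \tfrac\kappa2|q-p|^2\leq D(q,p)\leq\tfrac K2|q-p|^2 \quad\mbox{and}\quad
 \langle a,q\rangle-H(q)=L(a)-D(q,\nabla L(a))
\end{equation}
for all $a,p,q\in\R^d$. In particular, $H(p)=D(p,0)$ and $L(\nabla H(p))=D(0,p)$.

It is convenient to reverse time. For $T\in(0,\infty]$, let $\V_T$ be the set of all
$v\in C^{1,2}((0,T)\times\R^d)$ with
\[ \partial_t v+\tfrac12\Delta v+H(\nabla v)=0. \]
With the convention $1/\infty:=0$, we define
\[ \ell(t):=-\frac{d}{2\kappa}\log\Big(1-\frac tT\Big) \quad\mbox{and}\quad
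 \tau(t):=\frac1t-\frac1T. \]
If $v\in\V_T$ and $\d X_t=\alpha_t\,\d t+\d W_t$, then It\^o's formula and
equation~\eqref{eq:D} give
\begin{equation} \label{eq:ito}
 \d v(t,X_t)=\big(L(\alpha_t)-D(\nabla v(t,X_t),\nabla L(\alpha_t))\big)\,\d t
 +\langle\nabla v(t,X_t),\d W_t\rangle.
\end{equation}

\begin{lemma} \label{lem:growth}
 Let $v\in\V_T$ and $J\subset(0,T)$ be a compact interval. Then, $v(t,x)/(1+|x|^2)$ is bounded on
 $J\times\R^d$.
\end{lemma}
\begin{proof}
 It holds $(\partial_t+\frac12\Delta)e^{\kappa v}\leq 0\leq(\partial_t+\frac12\Delta)e^{Kv}$. The
 first inequality, It\^o's formula and Fatou's lemma yield
 \begin{equation} \label{eq:super}
  \E\big[e^{\kappa v(t,x+W_{t-s})}\big]\leq e^{\kappa v(s,x)}
  \quad\mbox{for all } 0<s<t<T \mbox{ and } x\in\R^d.
 \end{equation}
 For the lower bound, fix $t>\max J$ and restrict the expectation to $\{|x+W_{t-s}|\leq 1\}$.

 For the upper bound, fix $s<\min J$, $x=0$ and $\epsilon>0$ with $\max J+\epsilon<T$. By
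 inequality~\eqref{eq:super}, there exists $c\geq 0$ such that the integral of $e^{\kappa v}$ over
 $Z_{t,y}:=[t,t+\epsilon]\times\{|\cdot-y|\leq 1\}$ is at most $e^{c(1+|y|^2)}$ for all $t\in J$ and
 $y\in\R^d$. The local maximum principle, see~\cite[Chapter~VII]{Lieberman}, states that every
 $\psi\geq 0$ with $(\partial_t+\frac12\Delta)\psi\geq 0$ satisfies
 $\psi(t,y)^\theta\leq c(d,\epsilon,\theta)\int_{Z_{t,y}}\psi^\theta$ for all $\theta>0$. We apply
 it with $\psi:=e^{Kv}$ and $\theta:=\kappa/K$.
\end{proof}

Consequently, the verification argument of stochastic control, see~\cite{FS}, applies to every
solution.

\begin{lemma} \label{lem:control}
 Let $v\in\V_T$, $0<s<t<T$ and $x\in\R^d$. The equation
 \begin{equation} \label{eq:SDE}
  \d X_r=\nabla H(\nabla v(r,X_r))\,\d r+\d W_r, \quad X_s=x,
 \end{equation}
 has a unique strong solution on $[s,T)$. Furthermore,
 \[ v(s,x)=\max_\alpha\E\left[v\Big(t,x+\int_s^t\alpha_r\,\d r+W_t-W_s\Big)
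  -\int_s^tL(\alpha_r)\,\d r\right], \]
 where the maximum is taken over all progressive $\alpha$ with $\E\int_s^t|\alpha_r|^2\,\d r<\infty$.
\end{lemma}
\begin{proof}
 First, the drift is locally Lipschitz in $x$, so that there is a unique solution up to an explosion
 time. Set $P_r:=\nabla v(r,X_r)$. By Lemma~\ref{lem:growth}, there exists $A\geq 0$ with
 $\Lambda(r,y):=A(1+|y|^2)-v(r,y)\geq 1+|y|^2$ on $[s,t]\times\R^d$. For some $c\geq 0$, the drift
 of $\Lambda(r,X_r)$ is
 \[ Ad+2A\langle X_r,\nabla H(P_r)\rangle-D(0,P_r)\leq c\Lambda(r,X_r)-\tfrac\kappa4|P_r|^2. \]
 Thus, $e^{-cr}\Lambda(r,X_r)+\frac\kappa4\int_s^re^{-c\rho}|P_\rho|^2\,\d\rho$ is a non-negative
 local supermartingale. It follows that there is no explosion in $[s,t]$ and that
 $\E\int_s^t|P_r|^2\,\d r<\infty$.

 Second, let $X^\alpha$ be the process controlled by $\alpha$. By equation~\eqref{eq:ito},
 $v(r,X_r^\alpha)-\int_s^rL(\alpha_\rho)\,\d\rho$ is a local supermartingale, and a local martingale
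 for $\alpha=\nabla H(P)$. By Lemma~\ref{lem:growth}, it is dominated by an integrable random
 variable.
\end{proof}

We denote the law of $X_t$ in equation~\eqref{eq:SDE} by $\Pi_{s,t}(x,\cdot)$. For $H(p)=|p|^2/2$,
the next estimates are those of Li and Yau~\cite{LY} and Hamilton~\cite{Hamilton}.

\begin{lemma} \label{lem:harnack}
 Let $v\in\V_T$, $0<s<t<T$ and $x,y\in\R^d$. Then, $\nabla^2v(s,x)\geq-\frac{1}{\kappa(T-s)}\one$ and
 \begin{equation} \label{eq:harnack}
  v(t,y)-\ell(t)\leq v(s,x)-\ell(s)+(t-s)L\Big(\frac{y-x}{t-s}\Big).
 \end{equation}
 Moreover, every locally uniformly bounded sequence in $\V_T$ has a subsequence which converges to an
 element of $\V_T$, locally uniformly together with the gradients.
\end{lemma}
\begin{proof}
 Let $\alpha$ be optimal for $(s,x)$ in Lemma~\ref{lem:control}. The controls $\alpha\mp z/(t-s)$
 lead from $x\pm z$ to the same terminal point. Since $\nabla L$ is $\kappa^{-1}$-Lipschitz, we obtain
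 \[ v(s,x+z)+v(s,x-z)-2v(s,x)\geq-\frac{|z|^2}{\kappa(t-s)}. \]
 Letting $t\uparrow T$ proves the first claim. It implies
 $\partial_tv+\langle a,\nabla v\rangle\leq\ell'+L(a)$ for all $a\in\R^d$, and integration along a
 segment gives inequality~\eqref{eq:harnack}. Finally, a local bound for $v$ and the semiconvexity
 yield a local bound for $\nabla v$. The interior $L^p$ and Schauder estimates for the heat
 equation, see~\cite[Chapter~IV]{LSU}, then give local H\"older bounds for $\partial_tv$, $\nabla v$
 and $\nabla^2v$.
\end{proof}

By inequality~\eqref{eq:harnack}, the function $v(\cdot,x)-\ell$ is non-increasing. Hence,
\[ v(0,x):=\lim_{t\downarrow 0}v(t,x)\in(-\infty,\infty] \]
exists, and the inequalities~\eqref{eq:super} and~\eqref{eq:harnack} extend to $s=0$.

\begin{lemma} \label{lem:energy}
 Let $v\in\V_T$, $0<s<t<T$ and $a,x\in\R^d$. Set $B_r:=x+(r-s)a+W_r-W_s$. Then,
 \begin{equation} \label{eq:energy}
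 \begin{split}
  &\frac\kappa2\,\E\int_s^t|\nabla v(r,B_r)-\nabla L(a)|^2\,\d r \\
  &\qquad\leq v(s,x)+(t-s)\big(L(a)+\ell'(t)\big)-v(t,x+(t-s)a).
 \end{split}
 \end{equation}
 If $v(0,x)<\infty$, this also holds for $s=0$ and $a=0$, and $v(r,x+W_r)\to v(0,x)$ a.s.\ as
 $r\downarrow 0$.
\end{lemma}
\begin{proof}
 By equation~\eqref{eq:ito}, localization and Lemma~\ref{lem:growth}, the left-hand side is at most
 $v(s,x)+(t-s)L(a)-\E[v(t,B_t)]$. The semiconvexity implies
 $\E[v(t,B_t)]\geq v(t,\E[B_t])-(t-s)\ell'(t)$. For $s=0$ and $a=0$, we argue on $[\epsilon,t]$ and
 use $\E[v(\epsilon,x+W_\epsilon)]\leq v(0,x)$, which follows from inequality~\eqref{eq:super} and
 Jensen's inequality.

 Now, equation~\eqref{eq:ito} shows that $v(r,x+W_r)$ has a finite limit $c$ as $r\downarrow 0$, which
 is deterministic by Blumenthal's law. Inequality~\eqref{eq:super} and Fatou's lemma give
 $c\leq v(0,x)$. Applying inequality~\eqref{eq:harnack} to $(r,x+W_r)$ and $(t,x)$, and letting first
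 $r\downarrow 0$ and then $t\downarrow 0$, gives $v(0,x)\leq c$.
\end{proof}

\section{Characteristics with prescribed marginals}
\label{sec:char}

In this section, $T\in(0,\infty]$ is arbitrary unless stated otherwise.

\begin{definition}
 A characteristic of $v\in\V_T$ is a continuous adapted process $(X_t)_{t\in[0,T)}$, on some filtered
 probability space with a Brownian motion $W$, such that $P_t:=\nabla v(t,X_t)$ satisfies a.s.
 \[ \int_0^t|P_r|^2\,\d r<\infty \quad\mbox{and}\quad X_t=X_0+\int_0^t\nabla H(P_r)\,\d r+W_t
  \quad\mbox{for all } t\in[0,T). \]
 We say that $v$ connects $\nu\in\Prob$ to $\mu\in\Prob$ if it has a characteristic such that $X_0$
 has law $\nu$ and $\xi:=\lim_{t\uparrow T}X_t/t$ has law $\mu$.
\end{definition}

We will see in Lemma~\ref{lem:key} that $\xi$ always exists. For $T<\infty$, prescribing its law is
the same as prescribing the law of $X_T:=T\xi$.

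\subsection{Estimates along characteristics}

\begin{lemma} \label{lem:char}
 Let $v\in\V_T$ and $\nu\in\Prob$. A characteristic with initial law $\nu$ exists if and only if
 $v(0,\cdot)<\infty$ $\nu$-a.e. In this case, for every $t<T$, its law on $C([0,t];\R^d)$ has the
 strictly positive density
 \begin{equation} \label{eq:density}
  Z_t:=\exp\left(\int_0^t\langle b(r,X_r),\d X_r\rangle-\frac12\int_0^t|b(r,X_r)|^2\,\d r\right),
  \quad b:=\nabla H(\nabla v),
 \end{equation}
 w.r.t.\ the Wiener measure $\W_\nu$ with initial law $\nu$.
\end{lemma}
\begin{proof}
 First, let $X$ be a characteristic. By equation~\eqref{eq:ito}, $v(r,X_r)$ has a finite limit as
 $r\downarrow 0$. As in the previous proof, this limit dominates $v(0,X_0)$.

 Second, let $v(0,\cdot)<\infty$ $\nu$-a.e. By Lemma~\ref{lem:energy}, $Z$ is a well-defined positive
 local martingale under $\W_\nu$. Since equation~\eqref{eq:SDE} does not explode, $Z_t/Z_s$ has
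 conditional expectation one for all $0<s<t<T$. Hence, the expectation of $Z_t$ does not depend on
 $t>0$, and Fatou's lemma for $t\downarrow 0$ shows that it equals one. Girsanov's theorem now yields
 a characteristic. Finally, for any characteristic, $\int_0^t|b(r,X_r)|^2\,\d r$ is a.s.\ finite
 both under its law and under $\W_\nu$. These two conditions imply that the measures are equivalent
 with density~\eqref{eq:density}, see~\cite[Theorem~7.7]{LS}.
\end{proof}

In particular, the law of a characteristic is determined by $v$ and $\nu$, and $X_t$ has full support
for $t>0$. Furthermore, let $X$ and $\tilde X$ be diffusions with drifts $b$ and $\tilde b$, which
start from the same point at time $s$ and have positive densities of the form~\eqref{eq:density}.
Computing the entropy of the path laws and projecting to time $t$ gives
\begin{equation} \label{eq:girsanov}
 \Ent\big(\P\circ X_t^{-1}\,\big|\,\P\circ\tilde X_t^{-1}\big)
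 \leq\frac12\,\E\int_s^t|b-\tilde b|^2(r,X_r)\,\d r.
\end{equation}

\begin{lemma} \label{lem:comp}
 Let $v,\tilde v\in\V_T$, let $X$ be a characteristic of $v$, and define $w:=v-\tilde v$ and
 $w_t:=w(t,X_t)$. Then, the following statements hold:
 \begin{enumerate}
  \item For every $s\in(0,T)$, it holds on $[s,T)$ that
   \begin{equation} \label{eq:w}
    \d w_t=D(\nabla\tilde v,\nabla v)(t,X_t)\,\d t+\langle\nabla w(t,X_t),\d W_t\rangle,
   \end{equation}
   $e^{-\kappa(w_t-w_s)}$ is a supermartingale and $e^{-K(w_t-w_s)}$ is a local submartingale. If
   $\tilde v(0,X_0)<\infty$ a.s., one can also choose $s=0$.
  \item The limit $w_T:=\lim_{t\uparrow T}w_t$ exists a.s.\ in $(-\infty,\infty]$. If $w_T\leq 0$ a.s.,
   then $v\leq\tilde v$.
 \end{enumerate}
\end{lemma}
\begin{proof}
 Part~(i) follows from the equations~\eqref{eq:D} and~\eqref{eq:ito}, where for $s=0$ we use
 Lemma~\ref{lem:energy} and Lemma~\ref{lem:char}. The limit exists by supermartingale convergence. If
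 $w_T\leq 0$, then $e^{-\kappa w_s}\geq\E[e^{-\kappa w_T}|\F_s]\geq 1$ for all $s>0$. Since $X_s$ has
 full support, we obtain $w(s,\cdot)\leq 0$.
\end{proof}

For a characteristic $X$ of $v$ and $t\in(0,T)$, we define
\[ V_t:=\frac{X_t-X_0}{t}, \quad \bar P_t:=\nabla L(V_t), \quad
 \Xi_t:=v(0,X_0)+tL(V_t)+\ell(t)-v(t,X_t). \]
The process $\Xi$ is the deficit in inequality~\eqref{eq:harnack}, and therefore $\Xi\geq 0$. Given
$s\in(0,T)$, let $\tau_k:=2^{-k}\tau(s)$ and define $s=t_0<t_1<\ldots$ by $\tau(t_k)=\tau_k$. Then,
$t_k\uparrow T$ and
\begin{equation} \label{eq:scales}
 t_{k+1}\leq 2t_k, \quad h_k:=t_{k+1}-t_k=t_kt_{k+1}\tau_{k+1}, \quad
 h_k\ell'(t_{k+1})=\frac{d\,t_k}{2\kappa T}\leq\frac{d}{2\kappa}.
\end{equation}
The oscillation of $V$ on the $k$-th scale is measured by
\[ \omega_k:=\frac{1}{\tau_k}\sup_{t,t'\in[t_k,T)}|V_t-V_{t'}|^2. \]

\begin{lemma} \label{lem:key}
 For every $0<s\leq t<T$ and $n\in\N$,
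 \begin{align}
  \E\Big[\Xi_t+\frac\kappa2\int_s^t|P_r-\bar P_r|^2\,\d r\,\Big|\,\F_s\Big]
  &\leq\Xi_s+\frac{d}{2\kappa}\log\frac{\tau(s)}{\tau(t)}, \label{eq:key1} \\
  \sum_{k=0}^{n-1}\E[\omega_k|\F_s] &\leq C(n+\Xi_s). \label{eq:key2}
 \end{align}
 In particular, $V_T:=\lim_{t\uparrow T}V_t$ and $\xi=V_T+X_0/T$ exist a.s.
\end{lemma}
\begin{proof}
 First, since $V=\nabla H(\bar P)$, we have
 \begin{equation} \label{eq:V}
  \d V_r=\frac1r\big(\nabla H(P_r)-\nabla H(\bar P_r)\big)\,\d r+\frac1r\,\d W_r.
 \end{equation}
 It\^o's formula, $\Delta L\leq d/\kappa$ and $L(V_r)-\langle\bar P_r,V_r\rangle=-H(\bar P_r)$ imply
 \[ \d\big(rL(V_r)\big)\leq\Big(\langle\nabla H(P_r),\bar P_r\rangle-H(\bar P_r)
  +\frac{d}{2\kappa r}\Big)\d r+\langle\bar P_r,\d W_r\rangle \]
 in the integrated sense. If $L$ is not of class $C^2$, this follows by mollification, which preserves
 the bound on $\Delta L$ and approximates $L$ and $\nabla L$ uniformly. We subtract
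 equation~\eqref{eq:ito} and use equation~\eqref{eq:D} to obtain
 \[ \d\Xi_r\leq\Big(-D(\bar P_r,P_r)+\frac{d}{2\kappa}\Big(\frac1r+\frac{1}{T-r}\Big)\Big)\d r
  +\langle\bar P_r-P_r,\d W_r\rangle. \]
 Since $\frac1r+\frac1{T-r}=-(\log\tau)'(r)$ and $\Xi\geq 0$, inequality~\eqref{eq:key1} follows from
 localization and Fatou's lemma.

 Second, let $e_j:=\tau_j^{-1}\sup_{t\in[t_j,t_{j+1}]}|V_t-V_{t_j}|^2$. It holds
 $\int_{t_j}^{t_{j+1}}r^{-2}\,\d r=\tau_j/2$. Hence, equation~\eqref{eq:V} and the inequalities of
 Cauchy-Schwarz and Doob give
 \[ \E[e_j|\F_s]\leq K^2\,\E\Big[\int_{t_j}^{t_{j+1}}|P_r-\bar P_r|^2\,\d r\,\Big|\,\F_s\Big]+4d. \]
 By inequality~\eqref{eq:key1}, we obtain $\sum_{j<n}\E[e_j|\F_s]\leq C(n+\Xi_s)$ for all $n\in\N$.
 Moreover,
 \[ \omega_k\leq 4\Big(\sum_{j\geq k}2^{\frac{k-j}{2}}\sqrt{e_j}\Big)^2
  \leq C\sum_{j\geq k}2^{\frac{k-j}{2}}e_j, \]
 so that $\sum_{k<n}\omega_k\leq C\sum_{j<n}e_j+C\sum_{j\geq n}2^{(n-j)/2}e_j$. Using
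 $\E[e_j|\F_s]\leq C(j+1+\Xi_s)$ in the last sum proves inequality~\eqref{eq:key2}. It follows that
 the non-increasing sequence $(\tau_k\omega_k)_{k}$ tends to zero a.s.
\end{proof}

The proof of the next lemma uses the method of mixtures, see~\cite{Robbins}.

\begin{lemma} \label{lem:tight}
 Let $0<s<T_0$. The random variables
 \[ \frac{\Xi_s+|V_T-V_s|^2}{1+|V_s|} \]
 form a tight family as $T\in[T_0,\infty]$, $v\in\V_T$ and the characteristic of $v$ vary.
\end{lemma}
\begin{proof}
 For $q\in\R^d$, we apply Lemma~\ref{lem:comp}(i) to the affine solution
 $\tilde v(t,x):=\langle q,x\rangle-tH(q)$. By equation~\eqref{eq:D}, this yields
 \[ \E\big[\exp\big(\kappa(\Xi_s-\ell(s)-sD(q,\bar P_s))\big)\big]\leq 1. \]
 We integrate against $e^{-|q|}\,\d q$, use Tonelli's theorem and restrict the inner integral to
 $|q-\bar P_s|\leq 1$. This shows
 \[ \E\big[\exp(\kappa\Xi_s-|\bar P_s|)\big]\leq C\exp\big(\kappa\ell(s)+\tfrac12\kappa Ks\big). \]
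 Since $|\bar P_s|\leq|V_s|/\kappa$, the variables $\Xi_s/(1+|V_s|)$ are tight. Furthermore,
 inequality~\eqref{eq:key2} with $n=1$ implies $\E[|V_T-V_s|^2/(1+\Xi_s)]\leq C/s$.
\end{proof}

\subsection{Uniqueness}

We fix $s\in(0,T)$ and compare the transition probabilities of a characteristic with normal
distributions. Define
\[ y_k:=X_{t_k}+h_kV_{t_k}, \quad \gamma_k:=\n(y_k,h_k\one), \quad
 \Pi_k:=\Pi_{t_k,t_{k+1}}(X_{t_k},\cdot), \quad R_k:=\Ent(\gamma_k|\Pi_k). \]
The order of the arguments is important: a bound on $R_k$ is a lower bound for $\Pi_k$.

\begin{lemma} \label{lem:entropy}
 It holds $\sum_{k=0}^{n-1}\E[R_k|\F_s]\leq C(n+\Xi_s)$ for all $n\in\N$. In addition,
 \begin{equation} \label{eq:centre}
  \frac{|y_k-t_{k+1}\xi|^2}{h_k}\leq 4\tau_{k+1}|X_0|^2+8\omega_k \quad\mbox{for all } k\in\N_0.
 \end{equation}
\end{lemma}
\begin{proof}
 First, the inequalities~\eqref{eq:girsanov}, \eqref{eq:energy} and~\eqref{eq:scales} imply
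 \[ \frac{\kappa}{K^2}R_k\leq v(t_k,X_{t_k})+h_kL(V_{t_k})-v(t_{k+1},y_k)+\frac{d}{2\kappa}. \]
 Let $a:=(X_{t_{k+2}}-y_k)/h_{k+1}$. We apply inequality~\eqref{eq:harnack} to $(t_{k+1},y_k)$ and
 $(t_{k+2},X_{t_{k+2}})$, insert the definition of $\Xi$, and use $\ell(t_k)\leq\ell(t_{k+1})$. This
 gives
 \[ \frac{\kappa}{K^2}R_k\leq\Xi_{t_{k+2}}-\Xi_{t_k}+\frac{d}{2\kappa}
  +\Big(t_{k+1}L(V_{t_k})+h_{k+1}L(a)-t_{k+2}L(V_{t_{k+2}})\Big). \]
 Since $y_k=X_0+t_{k+1}V_{t_k}$, we have $t_{k+1}V_{t_k}+h_{k+1}a=t_{k+2}V_{t_{k+2}}$. Hence, the
 linear terms cancel if we expand $L$ at $V_{t_{k+2}}$, and the last bracket is at most
 \[ \frac{1}{2\kappa}\Big(t_{k+1}+\frac{t_{k+1}^2}{h_{k+1}}\Big)|V_{t_k}-V_{t_{k+2}}|^2
  =\frac{|V_{t_k}-V_{t_{k+2}}|^2}{2\kappa\tau_{k+2}}\leq\frac{2\omega_k}{\kappa}. \]
 Summation yields $\sum_{k<n}R_k\leq C(\Xi_{t_n}+\Xi_{t_{n+1}}+n+\sum_{k<n}\omega_k)$, and the first
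 claim follows from Lemma~\ref{lem:key}.

 Second, it holds $y_k-t_{k+1}\xi=t_{k+1}(\tau_{k+1}X_0+V_{t_k}-V_T)$. By
 equation~\eqref{eq:scales}, we have $t_{k+1}^2/h_k\leq 2/\tau_{k+1}$, which proves
 inequality~\eqref{eq:centre}.
\end{proof}

The following theorem says that boundary limits depend only on the exit point, even if the
characteristics belong to different solutions. By a coupling, we mean any joint law of the two paths
with the correct marginals. No common filtration is required.

\begin{theorem} \label{thm:limit}
 Let $X$ and $\tilde X$ be characteristics of $v\in\V_T$ and $\tilde v\in\V_T$, respectively. Let
 $w\colon(0,T)\times\R^d\to\R$ be a Borel function such that
 \[ B:=\lim_{t\uparrow T}w(t,X_t) \quad\mbox{and}\quad \tilde B:=\lim_{t\uparrow T}w(t,\tilde X_t) \]
 exist a.s.\ in $[-\infty,\infty]$. Then, under every coupling, $B=\tilde B$ a.s.\ on
 $\{\xi=\tilde\xi\}$.
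\end{theorem}
\begin{proof}
 Quantities which belong to $\tilde X$ carry a tilde. All of them are functions of the respective
 path. By symmetry, it suffices to show that $N:=\{\xi=\tilde\xi,\ \tilde B<c<B\}$ is a null set for
 every rational $c$.

 First, let $G_k:=R_k+\omega_k+\tilde R_k+\tilde\omega_k\geq 0$. By Lemma~\ref{lem:key} and
 Lemma~\ref{lem:entropy},
 \[ \E\left[\frac{1}{1+\Xi_s+\tilde\Xi_s}\cdot\frac1n\sum_{k=0}^{n-1}G_k\right]\leq C
  \quad\mbox{for all } n\in\N. \]
 Hence, Fatou's lemma implies $\liminf_{k\to\infty}G_k<\infty$ a.s.

 Second, let $A_k:=\{x\in\R^d\colon w(t_{k+1},x)\leq c\}$. By Lemma~\ref{lem:control}, $\Pi_k$ is the
 conditional law of $X_{t_{k+1}}$ given $\F_{t_k}$. L\'evy's conditional Borel-Cantelli lemma states
 that, a.s., $\sum_k\Pi_k(A_k)$ is finite if and only if $X_{t_{k+1}}\in A_k$ for only finitely
 many~$k$. The latter holds on $\{B>c\}$. Arguing in the same way for $\tilde X$, we obtain
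 \[ \Pi_k(A_k)\to 0 \quad\mbox{and}\quad \tilde\Pi_k(A_k^c)\to 0 \quad\mbox{a.s.\ on } N. \]

 Third, suppose that some outcome in $N$ has the properties from the previous two steps. We pass to a
 subsequence along which $G_k$ is bounded, and set $\gamma_k^*:=\n(t_{k+1}\xi,h_k\one)$. Then,
 $\Ent(\gamma_k|\Pi_k)$ is bounded, and so is
 $\Ent(\gamma_k^*|\gamma_k)=|y_k-t_{k+1}\xi|^2/(2h_k)$ by inequality~\eqref{eq:centre}. We apply the
 entropy inequality
 \[ \gamma(A)\log\frac{1}{\Pi(A)}\leq\Ent(\gamma|\Pi)+\log 2 \]
 twice and find $\gamma_k^*(A_k)\to 0$. Since $\xi=\tilde\xi$, the same argument for $\tilde X$ gives
 $\gamma_k^*(A_k^c)\to 0$. This is a contradiction.
\end{proof}

\begin{corollary} \label{cor:unique}
 If $v,\tilde v\in\V_T$ both connect $\nu$ to $\mu$, then $v-\tilde v$ is constant.
\end{corollary}
\begin{proof}
 Let $w:=v-\tilde v$. By Lemma~\ref{lem:char}, $A:=w(0,X_0)$ and $\tilde A:=w(0,\tilde X_0)$ are
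 finite and have the same law. By Lemma~\ref{lem:comp}, the limits $B>-\infty$ and $\tilde B<\infty$
 of $w$ along $X$ and $\tilde X$ exist, and
 \begin{equation} \label{eq:two}
  \E\big[e^{-\kappa(B-A)}\big]\leq 1 \quad\mbox{and}\quad
  \E\big[e^{\kappa(\tilde B-\tilde A)}\big]\leq 1.
 \end{equation}
 Since $\xi$ and $\tilde\xi$ have the same law, there is a coupling with $\xi=\tilde\xi$. By
 Theorem~\ref{thm:limit}, $B$ and $\tilde B$ are finite and have the same law.

 Inequality~\eqref{eq:two} shows that $(B-A)^-$ and $(\tilde B-\tilde A)^+$ are integrable and that
 $\E[\tilde B-\tilde A]\leq 0\leq\E[B-A]$. The individual variables need not be integrable, so we
 truncate as in~\cite{Simons}. For $\chi_n(z):=(-n)\vee z\wedge n$, Fatou's lemma yields
 \[ \E[B-A]\leq\liminf_{n\to\infty}\E[\chi_n(B)-\chi_n(A)]
  =\liminf_{n\to\infty}\E[\chi_n(\tilde B)-\chi_n(\tilde A)]\leq\E[\tilde B-\tilde A]. \]
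 Thus, $\E[B-A]=0$. Inequality~\eqref{eq:two} and the strict convexity of the exponential imply
 $B=A$. The supermartingale $e^{-\kappa(w(t,X_t)-A)}$ therefore starts and ends at one, so that it is
 constant. By equation~\eqref{eq:w}, we obtain $\nabla w(t,X_t)=0$ for all $t\in(0,T)$. Since $X_t$
 has full support, it follows that $\nabla w=0$, and the equation gives $\partial_tw=0$.
\end{proof}

\subsection{Existence and stability}

\begin{lemma} \label{lem:stable}
 Let either $T_n=T$ for all $n\in\N$, or $T_n=n$ and $T=\infty$. Suppose that $v_n\in\V_{T_n}$
 connects $\nu_n$ to $\mu_n$, where $\nu_n\to\nu$ and $\mu_n\to\mu$ in $\Prob$. Then, there exist
 $v\in\V_T$ which connects $\nu$ to $\mu$ and $c_n\in\R$ such that $v_n-c_n\to v$ and
 $\nabla v_n\to\nabla v$ locally uniformly. The characteristics converge in law in $C([0,t];\R^d)$
 for all $t<T$.
\end{lemma}
\begin{proof}
 Quantities which belong to $v_n$ carry the index $n$, and $n$ is always taken so large that they are
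 defined. Fix $t_*\in(0,T)$ and set $c_n:=v_n(t_*,0)$. By Corollary~\ref{cor:unique} and
 Lemma~\ref{lem:char}, it suffices to prove the claim along a subsequence.

 First, the variables $V^n_{T_n}=\xi^n-X_0^n/T_n$ are tight. For $s\in(0,T)$, Lemma~\ref{lem:tight}
 yields a tight sequence $(\eta_n)$ with
 \[ |V_s^n|\leq|V^n_{T_n}|+\sqrt{\eta_n(1+|V_s^n|)} \quad\mbox{and}\quad
  \Xi_s^n\leq\eta_n(1+|V_s^n|). \]
 Hence, the sequences $V_s^n$, $X_s^n$ and $\Xi_s^n$ are tight. By definition of $\Xi$, so is
 $Y_s^n:=v_n(s,X_s^n)-v_n(0,X_0^n)$.

 Second, let $0<s<t<T$ and $M\subset(s,t)\times\R^d$ be compact. We estimate $v_n$ on $M$ with
 inequality~\eqref{eq:harnack}, from above by means of $(s,X_s^n)$ and from below by means of
 $(t,X_t^n)$. With a constant $c$ independent of $n$, this gives
 \[ \max_Mv_n-\min_Mv_n\leq Y_s^n-Y_t^n+c\big(1+|X_s^n|^2+|X_t^n|^2\big). \]
 The left-hand side is deterministic and the right-hand side is tight. Thus, $v_n-c_n$ is locally
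 uniformly bounded. By Lemma~\ref{lem:harnack} and a diagonal argument, a subsequence converges to some
 $v\in\V_T$ in the stated sense.

 Third, by equation~\eqref{eq:ito}, the process
 $\exp\big(-\frac\kappa2Y_t^n+\frac{\kappa^2}{8}\int_0^t|P_r^n|^2\,\d r\big)$ is a supermartingale
 starting at one. Hence, $\int_0^t|P_r^n|^2\,\d r$ is tight for every $t<T$. This controls the
 $\frac12$-H\"older seminorm of $X^n-W^n$, so that $(X^n,W^n)$ is tight in $C([0,t];\R^{2d})$. By
 Skorokhod's theorem, we can assume that a subsequence converges a.s., locally uniformly on $[0,T)$,
 to some $(X,W)$. Independence is preserved in the limit, so $W$ is a Brownian motion in the
 filtration of $(X,W)$. The stochastic differential equation passes to the limit on compact
 subintervals of $(0,T)$. Moreover,
 \[ \int_0^t|\nabla v(r,X_r)|^2\,\d r\leq\liminf_{n\to\infty}\int_0^t|P_r^n|^2\,\d r<\infty
  \quad\mbox{a.s.} \]
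 Therefore, $X$ is a characteristic of $v$ with initial law $\nu$.

 Fourth, fix $s\in(0,T)$ and note that $t_k^n\to t_k$. For $t\in(t_k,T)$ and large $n$,
 inequality~\eqref{eq:key2} implies
 \[ \E\left[\frac{|V^n_{T_n}-V_t^n|^2}{1+\Xi_s^n}\right]\leq\frac{C(k+1)}{2^ks}. \]
 Since $\Xi_s^n$ is tight, we obtain
 $\lim_{t\uparrow T}\limsup_n\P(|V^n_{T_n}-V^n_t|>\epsilon)=0$ for all $\epsilon>0$. Hence,
 $(X_0^n,V^n_{T_n})\to(X_0,V_T)$ in law, and $\xi$ has law $\mu$.
\end{proof}

We can now prove the central result.

\begin{theorem} \label{thm:main}
 Let $T\in(0,\infty]$ and $\nu,\mu\in\Prob$. Then, there exists $v\in\V_T$ which connects $\nu$ to
 $\mu$, and $v$ is unique up to an additive constant. If $T<\infty$, the characteristic $X$ minimizes
 $\E\int_0^TL(\alpha_t)\,\d t$ among all processes $\d X'_t=\alpha_t\,\d t+\d W_t$ such that $X_0'$
 and $X_T'$ have the same laws as $X_0$ and $X_T$, respectively.
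\end{theorem}
\begin{proof}
 Uniqueness is Corollary~\ref{cor:unique}. By Lemma~\ref{lem:stable}, existence for $T=\infty$ follows
 from existence for all finite horizons. So, let $T<\infty$, let $m$ be the image of $\mu$ under
 $x\mapsto Tx$, and let $I\in[0,\infty]$ be the infimum of the cost for the marginals $\nu$ and $m$.

 First, for $f\in C_c^\infty(\R^d)$, there is a bounded classical solution $v^f$ on $[0,T]\times\R^d$
 with $v^f(T,\cdot)=f$ and $|\nabla v^f|\leq\|\nabla f\|_\infty$. Indeed, one makes $H$ globally
 Lipschitz by changing it outside a large ball, solves the resulting semilinear heat equation, and
 compares the solution with its translates. Let $J(f):=\int v^f(0,\cdot)\,\d\nu$, and let $m_f$ be the
 terminal law of the characteristic of $v^f$ with initial law $\nu$. By equation~\eqref{eq:ito}, every
 process $\d X'_t=\alpha_t\,\d t+\d W_t$ with initial law $\nu$ satisfies
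 \begin{equation} \label{eq:dual}
  \E[f(X_T')]-J(f)\leq\E\int_0^TL(\alpha_t)\,\d t,
 \end{equation}
 with equality for the characteristic. Together with the submartingale in Lemma~\ref{lem:comp}(i) and
 Jensen's inequality, this gives
 \begin{equation} \label{eq:J}
  \int\phi\,\d m_f\leq J(f+\phi)-J(f)\leq\frac1K\log\int e^{K\phi}\,\d m_f
  \quad\mbox{for all } \phi\in C_c^\infty(\R^d).
 \end{equation}

 Second, $m$ is a weak limit of terminal laws of processes with initial law $\nu$ and bounded drift.
 To see this, let $Y$ be $\F_0$-measurable with law $m$, set $a:=(Y-X_0'-W_{T-\epsilon})/\epsilon$,
 and use the drift $a\one_{\{|a|\leq R\}}\one_{(T-\epsilon,T]}$. On $\{|a|\leq R\}$, the terminal
 value is $Y+W_T-W_{T-\epsilon}$. It remains to let $R\to\infty$ and then $\epsilon\downarrow 0$.

 Third, choose $(\phi_i)_{i\in\N}\subset C_c^\infty(\R^d)$ dense in $C_0(\R^d)$. For $n\in\N$ and
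 $z\in\R^n$, define $f_z:=\sum_{i=1}^nz_i\phi_i$ and $\Psi(z):=\int f_z\,\d m-J(f_z)$. By
 inequality~\eqref{eq:J}, $\Psi$ is continuous with partial derivatives
 $\partial_i\Psi(z)=\int\phi_i\,\d(m-m_{f_z})$. By the second step and inequality~\eqref{eq:dual},
 $\Psi(z)-|z|/n$ is bounded from above. Hence, $\Psi(z)-\frac2n\sqrt{1+|z|^2}$ has a maximizer $z_n$,
 and
 \[ |\nabla\Psi(z_n)|\leq\tfrac2n \quad\mbox{and}\quad \langle z_n,\nabla\Psi(z_n)\rangle\geq 0. \]
 For $f_n:=f_{z_n}$, the first inequality implies $m_{f_n}\to m$. Lemma~\ref{lem:stable}, applied to
 $v^{f_n}$, yields a solution $v$ which connects $\nu$ to $\mu$.

 Fourth, by inequality~\eqref{eq:dual}, the cost of the characteristic of $v^{f_n}$ equals
 \[ \int f_n\,\d m_{f_n}-J(f_n)=\Psi(z_n)-\langle z_n,\nabla\Psi(z_n)\rangle\leq\Psi(z_n)\leq I. \]
 By the convergence in Lemma~\ref{lem:stable} and Fatou's lemma, the cost of $X$ is at most $I$.
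\end{proof}

For $\nu=\delta_0$, the additive constant can be fixed at the starting point. We endow
$\V_T^0:=\{v\in\V_T\colon v(0,0)=0\}$ with the topology of locally uniform convergence on
$(0,T)\times\R^d$.

\begin{corollary} \label{cor:homeo}
 The map which assigns to $v\in\V_T^0$ the law of $\xi$ for the characteristic with $X_0=0$ is a
 homeomorphism from $\V_T^0$ onto $\Prob$.
\end{corollary}
\begin{proof}
 By Lemma~\ref{lem:char} and Theorem~\ref{thm:main}, the map is well-defined and bijective. Let
 $v_n,v\in\V_T^0$ correspond to $\mu_n,\mu\in\Prob$.

 First, suppose that $\mu_n\to\mu$. By Lemma~\ref{lem:stable}, there are constants $c_n$ with
 $v_n-c_n\to v$. On the one hand, $v_n(t,0)\leq\ell(t)$ implies $\limsup_nc_n\leq\ell(t)-v(t,0)$. On
 the other hand, Lemma~\ref{lem:comp}(i) with $\tilde v=0$ gives $\E[e^{-\kappa v_n(t,X^n_t)}]\leq 1$,
 and therefore $\liminf_ne^{\kappa c_n}\geq\E[e^{-\kappa v(t,X_t)}]$. We let $t\downarrow 0$ and use
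 $v(t,X_t)\to 0$ and Fatou's lemma to conclude that $c_n\to 0$.

 Second, suppose that $v_n\to v$. By the inequalities~\eqref{eq:girsanov} and~\eqref{eq:energy},
 \[ \limsup_{n\to\infty}\Ent\big(\n(0,s\one)\,\big|\,\P\circ(X_s^n)^{-1}\big)
  \leq\frac{K^2}{\kappa}\big(s\ell'(s)-v(s,0)\big)=:\epsilon(s). \]
 Lemma~\ref{lem:tight} and Pinsker's inequality yield
 \[ \lim_{R\to\infty}\limsup_{n\to\infty}\P(|\xi^n|>R)
  \leq\lim_{R\to\infty}\limsup_{n\to\infty}\P(|V_s^n|>R)\leq\sqrt{\epsilon(s)}. \]
 Since $\epsilon(s)\to 0$ as $s\downarrow 0$, the sequence $(\mu_n)$ is tight. By the first step, each
 of its limit points corresponds to $v$ and thus equals $\mu$.
\end{proof}

\section{Viscous Hamilton-Jacobi equation}
\label{sec:VHJ}

\subsection{Measures as initial data}

Let $T<\infty$. A function $u$ solves equation~\eqref{eq:HJ} if and only if $v(t,x):=u(T-t,x)$
belongs to $\V_T$. In particular, $u(T,0):=\lim_{t\uparrow T}u(t,0)$ exists in $(-\infty,\infty]$. If
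it is finite, we denote by $\mu_u$ the law of $X_T$, where $X$ is the characteristic of $v$ with
$X_0=0$.

\begin{theorem} \label{thm:widder}
 Suppose that Assumption~\ref{ass:H} holds.
 \begin{enumerate}
  \item For every $\mu\in\Prob$, equation~\eqref{eq:HJ} has exactly one solution $u$ with $u(T,0)=0$
   and $\mu_u=\mu$. For such solutions, $u_n\to u$ locally uniformly if and only if
   $\mu_{u_n}\to\mu_u$ weakly.
  \item Every solution on $(0,T')\times\R^d$ with $T'>T$ is determined by $u(T,0)$ and $\mu_u$.
 \end{enumerate}
\end{theorem}
\begin{proof}
 Since $X_T=T\xi$, part~(i) is Corollary~\ref{cor:homeo}. For part~(ii), note that $u(t,\cdot)$
 determines the solution at all later times by Lemma~\ref{lem:control}.
\end{proof}

\subsection{Functions as initial data}

We say that a Borel function $f\colon\R^d\to[-\infty,\infty)$ is the trace of $u$ if
$e^{u(t,\cdot)}\to e^f$ locally in Lebesgue measure as $t\downarrow 0$. The following result relates
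the trace to the Lebesgue decomposition of $\mu_u$.

\begin{theorem} \label{thm:trace}
 Every solution $u$ of equation~\eqref{eq:HJ} has a trace $f$. If $u(T,0)<\infty$, the following
 statements hold:
 \begin{enumerate}
  \item The absolutely continuous part of $\mu_u$ is equivalent to $\one_{\{f>-\infty\}}\,\d x$.
  \item If $\mu_u$ is absolutely continuous, then $u\leq\tilde u$ for every solution $\tilde u$ with
   trace $\tilde f\geq f$.
  \item If $f$ is not a.e.\ equal to $-\infty$, there is exactly one solution $\underline u$ with
   trace $f$ such that $\underline u(T,0)<\infty$ and $\mu_{\underline u}$ is absolutely continuous.
 \end{enumerate}
\end{theorem}
\begin{proof}
 First, $W$ is a characteristic of the zero solution. By Lemma~\ref{lem:comp}(ii), $v(t,W_t)$
 converges a.s.\ in $[-\infty,\infty)$. We apply Theorem~\ref{thm:limit} to two Brownian motions which
 are conditionally independent given a common endpoint. It shows that the limit has the form
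 $f(W_T)$. By Lusin's theorem, $e^{f(W_t)}\to e^{f(W_T)}$ in probability. Hence,
 $e^{v(t,W_t)}-e^{f(W_t)}\to 0$ in probability, which means that $f$ is the trace of $u$.

 Second, let $\Q$ and $\W$ be the laws of $X$ and $W$ on $C([0,T];\R^d)$. Let $G$ be the set of paths
 along which $\int_0^T|\nabla v|^2\,\d t<\infty$. On $G$, the density~\eqref{eq:density} has a limit
 in $(0,\infty)$ under both measures, so that $\Q$ and $\W$ are equivalent on $G$. A continuous local
 martingale converges if its quadratic variation stays bounded, and otherwise it is of smaller order
 than its quadratic variation. By equation~\eqref{eq:ito}, the limit of $v$ along the path is therefore
 finite on $G$. On $G^c$, it equals $-\infty$ under $\W$ and $+\infty$ under $\Q$. In particular,
 $G=\{f(W_T)>-\infty\}$ up to a $\W$-null set, and $\Q(G\cap\{X_T\in\cdot\})$ is equivalent to
 $\one_{\{f>-\infty\}}\,\d x$. If $\Q(G^c\cap\{X_T\in\cdot\})$ were not singular, there would be a
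 coupling under which $\{X\in G^c,\ X_T=W_T\}$ has positive probability. This contradicts
 Theorem~\ref{thm:limit} with $w=v$. We have shown~(i), and also that $\mu_u$ is absolutely continuous
 if and only if $\Q(G)=1$. The latter holds whenever $u$ is bounded from above.

 Third, if $\Q(G)=1$, then $\Q\ll\W$ and $f(X_T)$ is finite. Thus,
 $(u-\tilde u)(T-t,X_t)\to(f-\tilde f)(X_T)\leq 0$, and Lemma~\ref{lem:comp}(ii) proves~(ii). This
 also gives the uniqueness in~(iii).

 Fourth, we construct $\underline u$. Fix $n\in\N$, and choose functions in $C_c^\infty(\R^d)$ which
 are uniformly bounded from above and converge a.e.\ to $f\wedge n$. For each such function $g$, the
 bounded solution $u^g$ with initial value $g$ satisfies
 \begin{equation} \label{eq:sandwich}
  \frac1\kappa\log\E\big[e^{\kappa g(x+W_t)}\big]\leq u^g(t,x)
  \leq\frac1K\log\E\big[e^{Kg(x+W_t)}\big]
 \end{equation}
 by Lemma~\ref{lem:comp}(i). Lemma~\ref{lem:harnack} yields a limit $u_n$ which satisfies these bounds
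 with $g=f\wedge n$. Hence, $u_n$ has trace $f\wedge n$ and is bounded from above, so that $\mu_{u_n}$
 is absolutely continuous. By~(ii), we have $u_n\leq u_{n+1}\leq u$. Consequently,
 $\underline u:=\lim_nu_n$ is a solution with trace $f$ and $\underline u(T,0)<\infty$. For $n<j$,
 equation~\eqref{eq:w} along the characteristic $X^n$ of $u_n$ and $u_n\leq u_j$ imply
 \[ \frac\kappa2\,\E\int_0^T|\nabla u_n-\nabla u_j|^2(T-t,X^n_t)\,\d t\leq u_j(T,0)-u_n(T,0). \]
 The right-hand side tends to zero as $n,j\to\infty$. By inequality~\eqref{eq:girsanov} with
 $t\uparrow T$ and Pinsker's inequality, $(\mu_{u_n})$ is a Cauchy sequence in total variation. Its
 limit is absolutely continuous, and it equals $\mu_{\underline u}$ by Theorem~\ref{thm:widder}.
\end{proof}

\begin{remark}
 Call $f$ admissible if it is not a.e.\ equal to $-\infty$ and is the trace of a solution with
 $u(T,0)<\infty$. By Theorem~\ref{thm:widder} and Theorem~\ref{thm:trace}, the admissible functions
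 modulo constants are in bijection with the probability densities on $\R^d$. In the fourth step of
 the proof, $u$ only serves as an upper bound and can be replaced by the right-hand side of
 inequality~\eqref{eq:sandwich} with $g=f$. Hence, $f$ is admissible if
 $0<\E[e^{Kf(W_T)}]<\infty$, in accordance with~\cite{BH06}. This includes the Orlicz heart
 of~\cite{BK}. For $f$ in that space, the approximations in the fourth step can be chosen to converge
 in the Luxemburg norm. Since the semigroup $(S(t))_{t\geq 0}$ of~\cite{BK} is continuous in this norm
 and satisfies $S(t)g=u^g(t,\cdot)$ for $g\in C_c^\infty(\R^d)$, we obtain
 $S(t)f=\underline u(t,\cdot)$.
\end{remark}

\subsection{Ancient and entire solutions}

An ancient solution is a solution $u$ on $(-\infty,0)\times\R^d$. Equivalently, $v(t,x):=u(-t,x)$
belongs to $\V_\infty$. If $u(0,0):=\lim_{t\uparrow 0}u(t,0)$ is finite, we denote by $\pi_u$ the law
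of $\nabla L(\xi)$ for the characteristic with $X_0=0$. Every ancient solution has this property after
a shift in time. For $H(p)=|p|^2/2$ and $u(0,0)=0$, it holds
$e^{u(t,x)}=\int e^{\langle p,x\rangle+t|p|^2/2}\,\pi_u(\d p)$.

\begin{theorem} \label{thm:ancient}
 The map $u\mapsto\pi_u$ is a homeomorphism from the set of ancient solutions with $u(0,0)=0$ onto
 $\Prob$. Moreover, the range of $\nabla u$ and the support of $\pi_u$ have the same closed convex
 hull.
\end{theorem}
\begin{proof}
 The first claim follows from Corollary~\ref{cor:homeo}, since $\nabla L$ is a homeomorphism of
 $\R^d$. Inequality~\eqref{eq:key1} and Fatou's lemma imply
 $\liminf_{t\to\infty}\frac1t\int_1^t|P_r-\bar P_r|^2\,\d r=0$ a.s. Since
 $\bar P_t\to\nabla L(\xi)$, this point is a.s.\ a cluster point of $P_t$ as $t\to\infty$. Thus,
 $\supp(\pi_u)$ lies in the closure of the range of $\nabla u$.

 Conversely, let $z\in\R^d$ and $c\in\R$ satisfy $\langle z,p\rangle\leq c$ for all
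 $p\in\supp(\pi_u)$. Define $\tilde v(t,x):=v(t,x-\epsilon z)+\epsilon c$ for $\epsilon>0$. By
 Lemma~\ref{lem:harnack}, $v(t,\cdot)$ is convex, so that
 $(v-\tilde v)(t,X_t)\leq\epsilon(\langle z,P_t\rangle-c)$. Hence, the limit in
 Lemma~\ref{lem:comp}(ii) is non-positive, and $v\leq\tilde v$. Letting $\epsilon\downarrow 0$ gives
 $\langle z,\nabla v\rangle\leq c$.
\end{proof}

For solutions with bounded gradient, the behaviour of $H$ at infinity is irrelevant.

\begin{corollary} \label{cor:entire}
 Let $H\in C^2(\R^d)$ have a positive definite Hessian at every point. Then,
 \[ u\mapsto\mbox{law of }(\nabla H)^{-1}\Big(\lim_{t\to\infty}X_t/t\Big) \]
 is a bijection from the set of solutions on $\R\times\R^d$ with bounded gradient and $u(0,0)=0$ onto
 the set of compactly supported probability measures. Here, $X$ solves equation~\eqref{eq:introX} on
 $[0,\infty)$ with $T=0$.
\end{corollary}
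\begin{proof}
 Fix $R>0$ and $\zeta\in C_c^\infty(\R^d)$ with $\zeta(p)=1$ for $|p|\leq R+2$. For sufficiently large
 $M$, the function $\hat H(p):=\zeta(p)H(p)+M((|p|-R-1)^+)^2$ satisfies Assumption~\ref{ass:H} up to
 the normalization at the origin. The latter affects neither the range of the gradient nor $\pi_u$.
 The solutions with $|\nabla u|\leq R$ and their characteristics are the same for $H$ and $\hat H$. By
 Theorem~\ref{thm:ancient}, the normalized ancient solutions with this bound correspond to the
 probability measures on $\{|p|\leq R\}$. Each of them extends to $\R\times\R^d$ with the same gradient
 bound, because the Cauchy problem with Lipschitz data preserves the Lipschitz constant. The extension
 is unique by Lemma~\ref{lem:control}. Since the map in the statement does not depend on $R$, the claim
 follows.
\end{proof}

In particular, let $d=1$ and $H$ be smooth with $H''>0$. The bounded classical solutions of the
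viscous conservation law
\[ \partial_t\rho=\tfrac12\partial_x^2\rho+\partial_xH(\rho) \quad\mbox{on } \R\times\R \]
are exactly the functions $\rho=\partial_xu$ with $u$ as in Corollary~\ref{cor:entire}. They are
therefore in bijection with the compactly supported probability measures on $\R$, and the convex hull
of the support is $[\inf\rho,\sup\rho]$. This extends the parametrization in~\cite{GS} from Burgers'
equation to all such fluxes.

\end{document}
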